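\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\sP}{\mathsf P}
\newcommand{\sE}{\mathsf E}
\newcommand{\sM}{\mathsf M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\exc}{\mathbf e}
\newcommand{\mea}{\mathbf m}

\title{The scaling limits of the wetting model with Laplacian interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The wetting model with Laplacian interaction describes a semiflexible chain which stays above a hard wall and receives a reward $\eps$ at each contact. Caravenna and Deuschel showed that it has a first order transition at a point $\eps_c$, and left its scaling limits open. We determine these limits for every $\eps>0$, with a free or a constrained endpoint, under a second moment assumption. We also identify the two transition windows, and we show that the critical constrained chain of length $N$ has a maximum of order $N$, with a Fr\'echet limit. The proofs combine Markov renewal theory with sharp asymptotics for integrated random walks conditioned to stay positive, which we extend to all centered steps with finite variance.
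\end{abstract}

\section{Introduction and main results}

\subsection{Definition of the models}

Let $p$ be a bounded and continuous probability density on $\R$, with $p(0)>0$, mean zero and variance $\sigma^2\in(0,\infty)$. No symmetry is required, and the potential $-\log p$ need not be convex. For a real sequence $\varphi$ we write
\[
\Delta\varphi_n:=\varphi_{n+1}+\varphi_{n-1}-2\varphi_n,
\]
and we always impose $\varphi_{-1}=\varphi_0=0$.

Given $\eps>0$ and $N\ge2$, the \emph{constrained wetting model} is the law
\begin{equation}
\bP^c_{N,\eps}(d\varphi):=\frac1{Z^c_{N,\eps}}\prod_{n=0}^{N}p(\Delta\varphi_n)\prod_{i=1}^{N-1}\big(\eps\,\delta_0(d\varphi_i)+\ind_{\varphi_i>0}\,d\varphi_i\big),
\qquad \varphi_N=\varphi_{N+1}=0 .
\end{equation}
The \emph{free wetting model} is obtained by releasing the right end:
\begin{equation}
\bP^f_{N,\eps}(d\varphi):=\frac1{Z^f_{N,\eps}}\prod_{n=0}^{N-1}p(\Delta\varphi_n)\prod_{i=1}^{N-1}\big(\eps\,\delta_0(d\varphi_i)+\ind_{\varphi_i>0}\,d\varphi_i\big)\,\ind_{\varphi_N>0}\,d\varphi_N .
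\end{equation}
The constants $Z^c_{N,\eps}$ and $Z^f_{N,\eps}$ are the partition functions.

Since the energy penalizes curvature, these laws describe a stiff polymer or a one dimensional membrane. Without wall and reward, the free field is an integrated random walk and its height is of order $N^{3/2}$.

The constrained model was introduced under these assumptions by Caravenna and Deuschel \cite{CD1}, together with the \emph{pinning} model, in which the wall is absent. They obtained the scaling limits of the pinning model in \cite{CD2}, for symmetric and uniformly convex potentials. They left the wetting model open, because neither sharp estimates for its excursions nor a suitable invariance principle were available (see \cite[Remark 1.1]{CD2}). The purpose of this paper is to solve that problem.

\subsection{The free energy}

The free energy is
\begin{equation}
F(\eps):=\lim_{N\to\infty}\frac1N\log Z^c_{N,\eps}.
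\end{equation}
By \cite{CD1}, there is $\eps_c\in(0,\infty)$ such that $F(\eps)=0$ for $\eps\le\eps_c$ and $F(\eps)>0$ for $\eps>\eps_c$. The transition is of first order: under $\bP^c_{N,\eps_c}$, the proportion of sites in contact with the wall tends to a constant $\rho>0$. We recover these facts in Section \ref{sec:op}.

Our statements involve one further constant $c_*\in(0,\infty)$, which measures the frequency of long excursions at the critical point. Formulas for $\rho$ and $c_*$ are given in \eqref{constants}.

\subsection{Scaling limits of the models}

Let $\cR_N\varphi\in C([0,1])$ be the piecewise linear function such that
\begin{equation}
\cR_N\varphi\,(i/N)=\frac{\varphi_i}{\sigma N^{3/2}},\qquad 0\le i\le N .
\end{equation}
For $g\in\{c,f\}$, we denote by $Q^g_{N,\eps}$ the law of $\cR_N\varphi$ under $\bP^g_{N,\eps}$. The limits are built from the following processes, whose laws do not depend on $p$:
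\begin{itemize}
\item[$\star$] the \emph{meander} $\mea$ of integrated Brownian motion, which starts with zero height and slope and is conditioned to stay positive on $(0,1]$ (see Section \ref{sec:irw});
\item[$\star$] the \emph{excursion} $\exc$ of integrated Brownian motion, which moreover has zero height and slope at time $1$ (it is constructed in Appendix \ref{app:local});
\item[$\star$] for $s\in[0,1)$, the \emph{delayed meander} $\mea^s_t:=(1-s)^{3/2}\,\mea_{(t-s)^+/(1-s)}$, which lies on the wall up to time $s$.
\end{itemize}

\begin{theorem}\label{main}
The following weak convergences hold in $C([0,1])$ as $N\to\infty$.
\begin{enumerate}
\item If $\eps<\eps_c$, then
\begin{itemize}
\item $Q^c_{N,\eps}$ converges to the law of $\exc$;
\item $Q^f_{N,\eps}$ converges to the law of $\mea$.
\end{itemize}
\item If $\eps=\eps_c$, then
\begin{itemize}
\item $Q^c_{N,\eps}$ converges to the Dirac mass at the zero function;
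\item $Q^f_{N,\eps}$ converges to the law of $\mea^U$, where $U$ is independent of $\mea$ and has density $\frac34(1-s)^{-1/4}$ on $(0,1)$.
\end{itemize}
\item If $\eps>\eps_c$, then $Q^c_{N,\eps}$ and $Q^f_{N,\eps}$ converge to the Dirac mass at the zero function.
\end{enumerate}
\end{theorem}

Below the critical point, the contacts stay at bounded distance from the clamped ends.

\begin{theorem}\label{contacts}
If $\eps<\eps_c$, then
\begin{gather*}
\lim_{L\to\infty}\limsup_{N\to\infty}\bP^f_{N,\eps}\big[\varphi_i=0\text{ for some }i\ge L\big]=0,\\
\lim_{L\to\infty}\limsup_{N\to\infty}\bP^c_{N,\eps}\big[\varphi_i=0\text{ for some }i\in[L,N-L]\big]=0 .
\end{gather*}
\end{theorem}

The two chains cross the transition in different ways. The free chain peels off the wall gradually. The constrained chain detaches all at once, at a logarithmically shifted point.

\begin{theorem}\label{window}
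Let $\lambda\in\R$.
\begin{enumerate}
\item If $\eps_N=\eps_c\big(1+\frac{\lambda}{\rho N}\big)$, then $Q^f_{N,\eps_N}$ converges to the law of $\mea^U$, where $U$ is independent of $\mea$ and has density proportional to $e^{\lambda s}(1-s)^{-1/4}$ on $(0,1)$.
\item If
\[
\eps_N=\eps_c\Big(1-\frac{\frac12\log N+2\log\log N-\lambda}{\rho N}\Big),
\]
then $Q^c_{N,\eps_N}$ converges to the mixture of the law of $\exc$, with weight $4c_*/(4c_*+e^\lambda)$, and of the Dirac mass at the zero function.
\end{enumerate}
\end{theorem}

At $\eps_c$, the constrained chain has a non trivial limit on a smaller scale. An \emph{excursion} is the part of the field between two successive contacts $i$ and $i+n$, with $n\ge2$. To each excursion we associate the point $\big(i/N,\;n/N^{2/3},\;\cR_n\varphi_{i+\cdot}\big)$.

\begin{theorem}\label{fine}
Under $\bP^c_{N,\eps_c}$, for every $x_0>0$, the points whose second coordinate exceeds $x_0$ converge in law to the Poisson process on $[0,1]\times(x_0,\infty)\times C([0,1])$ with intensity
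\begin{equation}\label{intensity}
c_*\,dt\otimes x^{-5/2}dx\otimes \sP[\exc\in\cdot\,].
\end{equation}
Moreover:
\begin{enumerate}
\item for every $y>0$,
\[
\bP^c_{N,\eps_c}\Big[\max_i\varphi_i\le y\sigma N\Big]\longrightarrow\exp\Big(-\frac{2c_*\,\sE[\max\exc]}{3y}\Big);
\]
\item the random measure $\sigma^{-1}N^{-5/3}\sum_i\varphi_i\,\delta_{i/N}$ converges in law, for the weak topology, to the Stieltjes measure of the stable subordinator of index $3/5$ whose L\'evy measure gives $(y,\infty)$ the mass $\frac23c_*\,\sE\big[(\int_0^1\exc)^{3/5}\big]\,y^{-3/5}$.
\end{enumerate}
\end{theorem}

For gradient interactions, the analogue of Theorem \ref{main} is proved in \cite{DGZ,CGZ}. The transition is then continuous, and the critical limits are reflected Brownian motion and its bridge. For the Laplacian pinning model, the analogue of the last statement of Theorem \ref{fine} is \cite[Theorem 1.6]{CD2}, where a symmetric stable process of index $2/5$ appears.

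The positivity of integrated random walks has been studied intensively. After the work of Sinai \cite{Sin} on the simple random walk, Dembo, Ding and Gao \cite{DDG} showed that the probability of staying positive for $n$ steps is of order $n^{-1/4}$ whenever the variance is finite. Exact asymptotics are due to Vysotsky \cite{Vys} for special classes of steps, and to Denisov and Wachtel \cite{DW} under a moment of order $2+\delta$. Under the latter assumption, B\"ar, Duraj and Wachtel \cite{BDW} proved convergence to the meander and, for lattice steps, to the excursion. For the wetting model we need local estimates for continuous steps, with bounds that can be integrated over the slopes at the contacts, and we have only two moments. Theorem \ref{persistence} removes the extra moment from the exact asymptotics and from the convergence to the meander. Proposition \ref{kernel} gives the local estimates.

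\subsection{Organization of the paper}

As in \cite{CD1,CD2}, we view the contacts as a Markov renewal process, modulated by the heights next to the contacts. This process regenerates at each pair of adjacent contacts, so that the field splits into independent blocks. The main task is to show that a block of length $n$ has weight asymptotic to a constant times $n^{-5/2}$, and is essentially a single excursion. The plan is as follows:
\begin{itemize}
\item[-] Section \ref{sec:prelim} states the results on integrated random walks and on a single excursion.
\item[-] In Section \ref{sec:op}, we express the weights of the blocks through integral operators, locate $\eps_c$, and describe the long blocks and the high blocks.
\item[-] Sections \ref{sec:loc} and \ref{sec:deloc} treat the cases $\eps>\eps_c$ and $\eps<\eps_c$.
\item[-] Section \ref{sec:crit} contains the proofs of Theorems \ref{window} and \ref{fine}.
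\item[-] Appendices \ref{app:pers} and \ref{app:local} contain the proofs of Theorem \ref{persistence} and Proposition \ref{kernel}.
\end{itemize}

\section{Preliminary facts}\label{sec:prelim}

\subsection{Notation and conventions}

Dividing the field and $\eps$ by $\sigma$, we may and do assume that $\sigma=1$. The letters $c,C$ denote positive constants which may change from line to line. For nonnegative functions on $(0,\infty)$ we write $\langle g,h\rangle:=\int_0^\infty gh$. We set
\[
\psi(a):=1+\sqrt a,\qquad \bar p(a):=\int_a^\infty p(x)\,dx .
\]
The second moment assumption gives
\begin{equation}\label{moment}
\int_0^\infty(1+a)\big(p(a)+\bar p(a)\big)\,da<\infty .
\end{equation}

\subsection{Integrated random walks conditioned to stay positive}\label{sec:irw}

In this subsection, $X_1,X_2,\dots$ are i.i.d.\ with mean zero and variance one, and need not have a density. For $z=(x,y)$, let $\bP_z$ be the law of the chain $W_n=(A_n,S_n)$ given by
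\[
W_0=z,\qquad S_n=S_{n-1}+X_n,\qquad A_n=A_{n-1}+S_n .
\]
We define
\[
T:=\min\{n\ge1:A_n\le0\},\qquad \pi_n(z):=\bP_z[T>n],\qquad M_n:=\max_{k\le n\wedge T}|S_k-S_0| .
\]
The function $\pi_n$ is nondecreasing in each coordinate. We denote by $W^{(n)}$ the linear interpolation of $t\mapsto(n^{-3/2}A_{nt},n^{-1/2}S_{nt})$.

Let $\sP_z$ be the law of the Kolmogorov diffusion $K_t=(x+ty+\int_0^tB_s\,ds,\;y+B_t)$, where $B$ is a Brownian motion. We again write $T$ for the first positive time at which the first coordinate vanishes. We use three known facts.
\begin{itemize}
\item[(F1)] One has $cn^{-1/4}\le\pi_n(0)\le Cn^{-1/4}$ for all $n\ge1$ \cite{DDG}.
\item[(F2)] As $z\to0$ in $(0,\infty)^2$, one has $\sP_z[T>t]/\sP_z[T>1]\to t^{-1/4}$ for every $t>0$ (\cite{GJW}, \cite[Lemma 15]{DW}). Moreover, $\sP_z[\,\cdot\,|\,T>1]$ converges weakly on $C([0,1],\R^2)$ to a law $\sM$, whose marginal at time $1$ has a density (\cite[Proposition 1]{BDW} and its proof).
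\item[(F3)] Started from $z\neq0$, the process $K$ almost surely never visits the origin \cite{McK}.
\end{itemize}
The meander $\mea$ is the first coordinate under $\sM$.

\begin{theorem}\label{persistence}
Let $\Psi(x,y):=1+|x|^{1/6}+|y|^{1/2}$. For all $z\in[0,\infty)\times\R$ and $n\ge1$,
\begin{equation}\label{apriori}
\pi_n(z)\le C\,\Psi(z)\,n^{-1/4},\qquad \bE_z[M_n^2]\le C\,\Psi(z)\,n^{3/4}.
\end{equation}
For every $z\in[0,\infty)^2$, the limit
\begin{equation}\label{exact}
v(z):=\lim_{n\to\infty}n^{1/4}\pi_n(z)
\end{equation}
exists in $(0,\infty)$, and the law of $W^{(n)}$ under $\bP_z[\,\cdot\,|\,T>n]$ converges weakly to $\sM$.
\end{theorem}

\subsection{The excursion kernel}

From now on the steps have density $p$. For $n\ge3$ and $a,b>0$, consider the paths with $\varphi_0=\varphi_n=0$, $\varphi_1=a$ and $\varphi_{n-1}=b$, equipped with the measure
\begin{equation}
G_n(a,b;d\varphi):=\prod_{i=1}^{n-1}p(\Delta\varphi_i)\prod_{i=2}^{n-2}\ind_{\varphi_i>0}\,d\varphi_i .
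\end{equation}
We regard its total mass $G_n(a,b)$ as the kernel of an operator $G_n$ on $(0,\infty)$. An excursion of length $2$ has $a=b$, and we let $G_2$ be the multiplication by $p(-2a)$. The Laplacian commutes with time reversal, so all these operators are symmetric, even if $p$ is not. We abbreviate $v(a):=v(a,a)$.

\begin{proposition}\label{kernel}
For all $n\ge3$ and $a,b,t>0$,
\begin{equation}\label{Gbound}
G_n(a,b)\le C\min\big\{n^{-2},\;n^{-5/2}\psi(a)\psi(b)\big\}
\end{equation}
and
\begin{equation}\label{Gheight}
G_n(a,b;\max\varphi>t)\le Cn^{-9/4}\big(\psi(b)\ind_{a>t/2n}+\psi(a)\ind_{b>t/2n}\big)+C\,\frac{n^{1/2}}{t^2}\,\psi(a)\psi(b).
\end{equation}
There is a constant $\gamma>0$ such that, for all $a,b>0$ and every bounded continuous $\Phi$ on $C([0,1])$,
\begin{equation}\label{Glimit}
n^{5/2}\int\Phi(\cR_n\varphi)\,G_n(a,b;d\varphi)\longrightarrow\gamma\,v(a)\,v(b)\,\sE[\Phi(\exc)] .
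\end{equation}
\end{proposition}

\section{An infinite dimensional renewal problem}\label{sec:op}

\subsection{A representation of the partition functions}

Let $\chi:=\{n\ge0:\varphi_{n-1}=\varphi_n=0\}$. A \emph{block} is the part of the field between two successive points of $\chi$. A block of length $n$, translated so as to start at $0$, carries the factors $p(\Delta\varphi_0),\dots,p(\Delta\varphi_{n-1})$ and one factor $\eps$ for each contact in $\{1,\dots,n\}$. We call $q_\eps(n)$ the total weight of these blocks.

Clearly $q_\eps(1)=\eps p(0)$. A longer block is a string of excursions separated by isolated contacts. An isolated contact whose neighbours have heights $b$ and $a$ carries the factor $p(a+b)$. Let $P$ be the operator on $(0,\infty)$ with this kernel, so that $P1=\bar p$. Then, for $n\ge2$,
\begin{equation}\label{defq}
q_\eps(n)=\sum_{k\ge1}\eps^{k+1}\sum_{n_1+\dots+n_k=n-1}\langle p,G_{n_1}PG_{n_2}\cdots PG_{n_k}p\rangle .
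\end{equation}

In the free model, the last point of $\chi$ is followed by a \emph{final stretch}. It consists of $k\ge0$ excursions separated by isolated contacts, and then of a positive path. The final stretches of length $n$ have total weight
\begin{equation}\label{defr}
r_\eps(n)=\sum_{k\ge0}\eps^k\sum_{n_1+\dots+n_k<n}\int_0^\infty(PG_{n_k}\cdots PG_{n_1}p)(a)\,\pi_{n-1-n_1-\dots-n_k}(a,a)\,da .
\end{equation}
With $u_\eps:=\sum_{k\ge0}q_\eps^{*k}$, we obtain
\begin{equation}\label{rep}
Z^c_{N,\eps}=\eps^{-2}u_\eps(N+1),\qquad Z^f_{N,\eps}=\sum_{j=0}^{N-1}u_\eps(j)\,r_\eps(N-j).
\end{equation}
The measures on paths factorize in the same way.

\subsection{Locating the critical point}

For $f\ge0$, let $\cB_{\eps,f}$ be the measure on blocks in which the weight of a block of length $n$ is multiplied by $e^{-fn}$. With $G:=\sum_{n\ge2}e^{-fn}G_n$, its total mass is
\begin{equation}
m(\eps,f)=\eps e^{-f}p(0)+\eps^2e^{-f}\sum_{j\ge0}\eps^jm_j,\qquad m_j:=\langle p,G(PG)^jp\rangle .
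\end{equation}
We also set $\ell_j:=(PG)^jp$ and $\ell:=\sum_{j\ge0}\eps^j\ell_j$. Thus $\ell(a)$ is the weight of everything that may precede, inside a block, an excursion whose first height is $a$.

\begin{lemma}\label{operator}
For every $f\ge0$ there is $\eps^*(f)\in(0,\infty]$ such that $m(\cdot,f)$ is finite on $(0,\eps^*(f))$ and tends to infinity at $\eps^*(f)$. For $\eps<\eps^*(f)$,
\begin{equation}\label{lbound}
\sum_{j\ge0}(j+1)^3\eps^j\big(\ell_j+P(GP)^j1\big)\le C\,(p+\bar p).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Gbound}, $G$ is the sum of a bounded multiplication operator and of an operator with bounded kernel. Since $p$ is bounded and $\bar p$ is integrable, $Gp$ and $G\bar p$ are bounded functions, and $GPG$ has a bounded kernel.

Let $b_j:=\langle1,P(GP)^j1\rangle$. Then $b_0$ and $b_1$ are finite, and $b_{i+j+2}\le Cb_ib_j$. By Fekete's lemma, $R:=\lim b_j^{1/j}$ exists and $Cb_j\ge R^{j+2}$. We set $\eps^*:=1/R$. Using again the bound on $GPG$, we get
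\[
P(GP)^{j+2}1\le Cb_j\,\bar p,\qquad \ell_{j+1}\le C\,P(GP)^j1,\qquad m_{j+1}\le Cb_j .
\]
This proves \eqref{lbound} and the finiteness of $m$ below $\eps^*$. If $\eps^*=\infty$, then $m(\eps,f)\ge\eps e^{-f}p(0)\to\infty$.

Assume now that $\eps:=\eps^*$ is finite, so that $\sum_j\eps^jb_j=\infty$. We claim that $m(\eps,f)=\infty$, which suffices by monotone convergence. By \eqref{Glimit} and Fatou's lemma, $Gp>0$ everywhere. Let $D:=\{Gp\ge\delta\}$ and write $P=P'+P''$, where $P'$ is the restriction of the kernel to $D\times D$. The number $\eta:=\langle1,P''1\rangle$ tends to $0$ with $\delta$. The functions $g_i:=(GP'')^i1$ are bounded and satisfy $\|g_{i+2}\|_\infty\le C\eta\|g_i\|_\infty$. Hence $g:=\sum_i\eps^ig_i$ is bounded if $\delta$ is small, and then $g\ind_D\le C\,Gp$. Decomposing according to the first and the last occurrence of $P'$, we find
\[
\sum_{j\ge0}\eps^jb_j=\langle1,P''g\rangle+\langle g,P'g\rangle+\sum_{j\ge1}\eps^j\langle g,P'G(PG)^{j-1}P'g\rangle\le C+C\sum_{j\ge0}\eps^jm_{j+1}.
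\]
The claim follows.
\end{proof}

Marking one excursion in a block shows that, for any set $E$ of excursions,
\begin{equation}\label{marked}
\int\#\{\text{excursions in }E\}\,d\cB_{\eps,f}\le\eps^2\sum_{n\ge2}\langle\ell,G_n[E]\,\ell\rangle ,
\end{equation}
where $G_n[E]$ is the operator obtained by keeping only the paths in $E$. Together with \eqref{moment}, \eqref{Gbound} and \eqref{lbound}, this implies that the length of a block is integrable under $\cB_{\eps,f}$ whenever $\eps<\eps^*(f)$.

By Lemma \ref{operator}, the equation $m(\eps,f)=1$ has a unique solution $\eps(f)$, and $\eps(f)<\eps^*(f)$. We define
\begin{equation}\label{defc}
\eps_c:=\eps(0).
\end{equation}
The next statement shows that this is the critical point of the introduction.

\begin{proposition}\label{energy}
The map $f\mapsto\eps(f)$ is an increasing bijection from $[0,\infty)$ onto $[\eps_c,\infty)$, and its inverse is $F$. For $\eps<\eps_c$, one has $F(\eps)=0$.
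\end{proposition}

\begin{proof}
Since $m$ is a convex function of $(\log\eps,f)$, the map $\log\eps(\cdot)$ is concave, and thus continuous on $(0,\infty)$. It is continuous at $0$, because for $\eps>\eps_c$ one has $m(\eps,f)>1$ when $f$ is small. The number of contacts of a block is at most its length, so $\eps(f)\ge\eps_ce^f$. This proves the bijectivity.

If $\eps=\eps(f)$, then $e^{-fn}u_\eps(n)$ is the mass function of an aperiodic renewal process with finite mean. It has a positive limit, and \eqref{rep} gives $F(\eps)=f$. If $\eps<\eps_c$, then $cn^{-5/2}\le q_\eps(n)\le u_\eps(n)\le1$ for large $n$, by \eqref{Glimit}. Hence $F(\eps)=0$.
\end{proof}

\subsection{Long blocks and high blocks}

When $f=0$, we omit it from the notation.

\begin{proposition}\label{long}
Let $\eps_n\to\eps\in(0,\eps^*)$. Then
\begin{equation}\label{qr}
n^{5/2}q_{\eps_n}(n)\longrightarrow\kappa(\eps):=\gamma\,\eps^2\langle\ell,v\rangle^2,\qquad n^{1/4}r_{\eps_n}(n)\longrightarrow\langle\ell,v\rangle ,
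\end{equation}
and $0<\langle\ell,v\rangle<\infty$.

Choose a block of length $n$ with probability proportional to its weight. Then the lengths and the heights of the parts outside its longest excursion are tight, and $\cR_n\varphi$ converges in law to $\exc$. Similarly, in a final stretch of length $n$, the part before the last contact is tight and $\cR_n\varphi$ converges in law to $\mea$.
\end{proposition}

\begin{proof}
Consider a block of length $n$ with $i$ excursions before the first longest one, and $j$ excursions after it. That excursion has length at least $(n-1)/(i+j+1)$. By \eqref{Gbound}, $n^{5/2}$ times its kernel is at most
\[
C(i+j+1)^{5/2}\psi(a)\psi(b).
\]
(The blocks whose excursions all have length $2$ contain $(n-1)/2$ of them, and have an exponentially small total weight.) Fix $\eps'\in(\eps,\eps^*)$. When we integrate the above bound over $a$, $b$ and the other excursions, with arbitrary lengths, we get at most
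\[
C\sum_{i,j\ge0}(i+j+1)^{5/2}(\eps')^{i+j}\langle\ell_i,\psi\rangle\langle\ell_j,\psi\rangle ,
\]
which is finite by \eqref{lbound}.

If $a$, $b$ and the other excursions are fixed, the longest excursion has length $n-O(1)$, and \eqref{Glimit} applies to it. By dominated convergence, we obtain the first limit in \eqref{qr}, the convergence in total variation of the law of the other excursions, and the convergence to $\exc$.

In \eqref{defr}, the terms with $n_1+\dots+n_k\le n/2$ are treated in the same way, using Theorem \ref{persistence}. In the remaining terms we bound $\pi$ by $2(n_1+\dots+n_k)/n$. By \eqref{lbound} and \eqref{Gbound}, their sum is at most
\[
\frac Cn\sum_{i\ge2}i\,\langle p+\bar p,G_i(p+\bar p)\rangle\le\frac Cn ,
\]
which is negligible.
\end{proof}

Let $\mu:=\sum_nn\,q_{\eps_c}(n)$ be the mean length of a critical block. The constants of Section 1 are
\begin{equation}\label{constants}
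\rho:=\frac{\eps_c\,m'(\eps_c)}{\mu},\qquad c_*:=\frac{\kappa(\eps_c)}{\mu}.
\end{equation}
Indeed, $\eps_cm'(\eps_c)$ is the mean number of contacts in a critical block. By the law of large numbers, $\rho$ is the critical density of contacts.

We call \emph{height} of a path its maximum.

\begin{lemma}\label{high}
Let $f\ge0$. The following bounds hold uniformly for $\eps$ in a compact subset of $(0,\eps^*(f))$ and for $L\ge1$, as $t\to\infty$:
\begin{align}
\int\#\{\text{excursions of length}>L\}\,d\cB_{\eps,f}&\le CL^{-3/2},\label{longbound}\\
\int\#\{\text{excursions of length}\le L\text{ and height}>t\}\,d\cB_{\eps,f}&\le CL^{3/2}t^{-2}+o(1/t).\label{shortbound}
\end{align}
In particular,
\begin{equation}\label{heightbound}
\cB_{\eps,f}[\max\varphi>t]\le C/t .
\end{equation}
\end{lemma}

\begin{proof}
We use \eqref{marked}, with $\ell\le C(p+\bar p)$. The first bound follows from \eqref{Gbound}.

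For the second one, the last term of \eqref{Gheight} contributes $CL^{3/2}t^{-2}$. The other terms, together with the excursions of length $2$, contribute at most
\[
C\sum_{n\ge2}n^{-9/4}\int_{t/2n}^\infty(p+\bar p)\le\frac Ct\sum_{n\ge2}n^{-5/4}\int_{t/2n}^\infty a\big(p(a)+\bar p(a)\big)\,da ,
\]
which is $o(1/t)$ by \eqref{moment}. Taking $L=t^{2/3}$ gives \eqref{heightbound}.
\end{proof}

\section{The localized phase}\label{sec:loc}

\begin{proof}[Proof of Theorem \ref{main}(3), and of Theorem \ref{main}(2) in the constrained case]
Let $\eps\ge\eps_c$ and $f:=F(\eps)$. Then $\cB_{\eps,f}$ is a probability measure. By \eqref{rep}, $\bP^c_{N,\eps}$ is the law of a sequence of independent blocks with distribution $\cB_{\eps,f}$, conditioned on $N+1\in\chi$. The probability of this event has a positive limit. At most $N+1$ blocks are involved, so \eqref{heightbound} gives
\begin{equation}\label{flat}
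\bP^c_{N,\eps}[\max\varphi>t]\le CN/t .
\end{equation}
Taking $t=\eta N^{3/2}$ for arbitrary $\eta>0$ settles the constrained case.

In the free case we assume $f>0$, and we write
\[
e^{-fN}Z^f_{N,\eps}=\sum_{n=1}^Ne^{-f(N-n)}u_\eps(N-n)\;e^{-fn}r_\eps(n).
\]
The first factor in the sum is bounded above and below by positive constants. Moreover,
\[
\sum_ne^{-fn}r_\eps(n)\le\frac{\langle\ell,1\rangle}{1-e^{-f}}<\infty .
\]
Hence the law of the final stretch is dominated by a fixed finite measure, and its height is tight. Given the final stretch, the complete blocks satisfy \eqref{flat}.
\end{proof}

\section{The delocalized phase}\label{sec:deloc}

We prove here Theorem \ref{main}(1) and Theorem \ref{contacts}. For $\eps<\eps_c$ we set $\delta:=1-m(\eps)>0$. Then
\begin{equation}\label{usum}
\sum_{j\ge0}u_\eps(j)=\frac1\delta,\qquad \sum_{j\ge0}j\,u_\eps(j)\le\frac{\mu}{\delta^2}.
\end{equation}

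\subsection{The free case}

In the expression \eqref{rep} for $Z^f_{N,\eps}$, the terms $j>N/2$ contribute $O(1/N)$, by \eqref{usum}. For the other terms, \eqref{qr} and dominated convergence give
\[
N^{1/4}Z^f_{N,\eps}\longrightarrow\langle\ell,v\rangle/\delta .
\]
They also show that the last point of $\chi$ converges in law to $\delta u_\eps(\cdot)$. Given this point, the law of the preceding blocks does not depend on $N$, and Proposition \ref{long} applies to the final stretch. Hence the last contact is tight and $Q^f_{N,\eps}$ converges to the law of $\mea$. \qed

\subsection{The constrained case}

Suppose that the first longest block is preceded by $i$ blocks and followed by $j$ blocks. Its length $n$ is at least $N/(i+j+1)$, so $N^{5/2}q_\eps(n)\le C(i+j+1)^{5/2}$. The other blocks, with arbitrary lengths, have total weight $m(\eps)^{i+j}$. As $m(\eps)<1$, dominated convergence yields
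\[
N^{5/2}u_\eps(N+1)\longrightarrow\kappa(\eps)/\delta^2 ,
\]
together with the convergence in total variation of the law of the other blocks. It remains to apply Proposition \ref{long} to the longest block. \qed

\section{The critical regime}\label{sec:crit}

Let $\cP_\eps$ be the law of an infinite sequence of independent blocks with distribution $\cB_\eps/m(\eps)$. We denote their lengths by $\xi_1,\xi_2,\dots$, and their mean length by $\mu(\eps)$. If $n\in\chi$, let $k(n)$ be the number of blocks in $[0,n]$. Then
\begin{equation}\label{tilt}
u_\eps(n)=\int m(\eps)^{k(n)}\,\ind_{n\in\chi}\,d\cP_\eps .
\end{equation}
The functions $m$ and $\mu(\cdot)$ are analytic near $\eps_c$, because $\eps_c<\eps^*$.

\begin{lemma}\label{uniform}
As $\eps\to\eps_c$ and $n\to\infty$, one has $\cP_\eps[n\in\chi]\to1/\mu$.
\end{lemma}

\begin{proof}
Let $H_\eps(s):=\sum_{n\ge0}\cP_\eps[\xi_1>n]s^n$. The probabilities $\cP_\eps[n\in\chi]$ are the partial sums of the Taylor coefficients of $1/H_\eps$. As $\eps\to\eps_c$, we have $H_\eps\to H_{\eps_c}$ in the Banach algebra of power series with summable coefficients. By aperiodicity and Wiener's lemma, $H_{\eps_c}$ is invertible in this algebra. Since inversion is continuous, $\cP_\eps[n\in\chi]\to\cP_{\eps_c}[n\in\chi]$ uniformly in $n$. The renewal theorem concludes.
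\end{proof}

\subsection{The free case}

\begin{proof}[Proof of Theorem \ref{window}(1)]
By \eqref{constants}, $m(\eps_N)=1+\lambda\mu/N+O(N^{-2})$. Since $k(j)\le j$, formula \eqref{tilt} shows that $u_{\eps_N}(j)\le C$ for $j\le N$. The block lengths are uniformly integrable, so the weak law of large numbers holds uniformly in $N$. Together with Lemma \ref{uniform}, this gives
\[
u_{\eps_N}(j)=\mu^{-1}e^{\lambda j/N}+o(1),
\]
uniformly for $j\in[\eta N,N]$, for every $\eta>0$.

We insert this estimate and \eqref{qr} in \eqref{rep}. It follows that the last point of $\chi$, divided by $N$, converges in law to $U$, and that $Z^f_{N,\eps_N}$ is of order $N^{3/4}$. By \eqref{heightbound}, the configurations in which a complete block is higher than $\eta N^{3/2}$ have weight $O(N^{-1/2})\sum_{n\le N}r_{\eps_N}(n)$, which is negligible. Proposition \ref{long}, applied to the final stretch, completes the proof.
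\end{proof}

The choice $\lambda=0$ gives the remaining part of Theorem \ref{main}.

\subsection{The constrained case}

\begin{proof}[Proof of Theorem \ref{window}(2)]
Let $n:=N+1$ and $\mu_N:=\mu(\eps_N)$, and write $m=1-\delta$ for $m(\eps_N)$. Since $\eps_c-\eps_N=O(\log N/N)$, we get from \eqref{constants}
\begin{equation}\label{delta}
\delta\sim\frac{\mu\log N}{2N},\qquad m^{n/\mu_N}\sim\frac{e^\lambda}{\sqrt N(\log N)^2}.
\end{equation}

Let $\mathcal G$ be the event that fewer than ten of $\xi_1,\dots,\xi_n$ exceed $N^{4/5}$, and that
\[
\max_{k\le n}\Big|\sum_{i\le k}\xi_i\ind_{\xi_i\le N^{4/5}}-k\mu_N\Big|\le N^{9/10}.
\]
By \eqref{qr}, $\cP_{\eps_N}[\xi_1>x]\le Cx^{-3/2}$. Hence the first requirement fails with probability at most $(CN^{-1/5})^{10}$. The truncation changes the mean of the sum by $O(N^{3/5})$, and the truncated sum has variance $O(N^{7/5})$. By Bernstein's inequality, the second requirement fails with probability at most $CNe^{-cN^{1/10}}$. As $m<1$, the complement of $\mathcal G$ contributes $O(N^{-2})$ to \eqref{tilt}.

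We now split \eqref{tilt} according to the length $L$ of the longest block in $[0,n]$.

\emph{Case $L\le N^{4/5}$.} On $\mathcal G$ we have $k(n)=n/\mu_N+O(N^{9/10})$. Moreover, $L>N^{4/5}$ has probability $O(N^{-1/5})$. By Lemma \ref{uniform} and \eqref{delta}, the contribution of this case is equivalent to
\begin{equation}\label{locweight}
\frac{e^\lambda}{\mu\sqrt N(\log N)^2}.
\end{equation}
By \eqref{heightbound}, the paths higher than $\eta N^{3/2}$ form a vanishing proportion of it, for every $\eta>0$.

\emph{Case $N^{4/5}<L\le N/100$.} On $\mathcal G$ we have $k(n)\mu_N\ge9N/10-N^{9/10}$, so $m^{k(n)}\le N^{-9/20+o(1)}$. This case has probability $O(N^{-1/5})$. Its contribution is therefore at most $N^{-13/20+o(1)}$, which is negligible.

\emph{Case $L>N/100$.} The contribution is at most the sum of
\[
u_{\eps_N}(i)\,q_{\eps_N}(n-i-j)\,u_{\eps_N}(j)
\]
over $n-i-j>N/100$, and at least the same sum over $i+j<n/2$. By \eqref{usum}, the probability measure $\delta u_{\eps_N}$ has mean $O(N/\log N)$. Hence, by \eqref{qr}, both sums are equivalent to
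\begin{equation}\label{delweight}
\frac{\kappa(\eps_c)}{\delta^2N^{5/2}}\sim\frac{4c_*}{\mu\sqrt N(\log N)^2},
\end{equation}
and they are carried by the terms with $i+j=o(N)$.

On each side of the long block, the law of the other blocks is dominated by a constant times that of a geometric number of independent blocks, with mean less than $1/\delta$. By \eqref{heightbound}, their heights are $o(N^{3/2})$ in probability. Proposition \ref{long} then shows that, in this case, $\cR_N\varphi$ converges in law to $\exc$.

The theorem follows by comparing \eqref{locweight} and \eqref{delweight}.
\end{proof}

\subsection{The fine structure of the critical chain}

\begin{proof}[Proof of Theorem \ref{fine}]
We first work under $\cP_{\eps_c}$. By Proposition \ref{long},
\[
N\,\cP_{\eps_c}[\xi_1>xN^{2/3}]\longrightarrow\kappa(\eps_c)\int_x^\infty y^{-5/2}\,dy .
\]
Such a block consists, up to a tight remainder, of one excursion, and given the length, the rescaled shape of this excursion converges to $\exc$. The blocks are independent, and the $k$-th one starts at time $k\mu(1+o(1))$. The Poisson limit with intensity \eqref{intensity} follows.

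We now condition on $N+1\in\chi$. The density of the conditioned law is bounded. For the blocks which start before $(1-\eta)N$, it tends to $1$ in probability, by the renewal theorem. The probability that a block longer than $x_0N^{2/3}$ starts in $[(1-\eta)N,N]$ is $O(\eta)$. Letting $\eta\to0$, we get the same limit under $\bP^c_{N,\eps_c}$. The boundedness of the density also allows us to apply Lemma \ref{high} to the at most $N+1$ blocks of the chain.

An excursion associated with the point $(t,x,e)$ has height $Nx^{3/2}\max e$. By \eqref{shortbound}, the probability that an excursion shorter than $x_0N^{2/3}$ is higher than $yN$ is at most $Cx_0^{3/2}y^{-2}+o(1)$. Letting $x_0\to0$, we obtain assertion (1), because
\[
\int_0^\infty x^{-5/2}\,\sP[x^{3/2}\max\exc>y]\,dx=\frac{2\,\sE[\max\exc]}{3y}.
\]
This expectation is finite by \eqref{flat}.

The same excursion has area $N^{5/3}x^{5/2}\int_0^1e$, and it occupies an interval of length $o(N)$. The image of $c_*x^{-5/2}dx\otimes\sP[\exc\in\cdot\,]$ under $(x,e)\mapsto x^{5/2}\int_0^1e$ is the announced L\'evy measure. It remains to discard the excursions shorter than $x_0N^{2/3}$.

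An excursion with area larger than $y$ is longer than $y^{2/5}$ or higher than $y^{3/5}$. By Lemma \ref{high}, a block contains on average at most $Cy^{-3/5}$ such excursions. Therefore the excursions with area at most $\eta N^{5/3}$ have a total expected area at most $C\eta^{2/5}N^{5/3}$. An excursion shorter than $x_0N^{2/3}$ with a larger area must be higher than $\eta N/x_0$, and by \eqref{flat} this happens with probability at most $Cx_0/\eta$. Letting $x_0\to0$ and then $\eta\to0$ proves (2).
\end{proof}

\appendix

\section{Integrated random walks with finite variance}\label{app:pers}

This appendix contains the proof of Theorem \ref{persistence}. As in \cite{DW,BDW}, we compare the walk with the diffusion once it has moved away from the boundary. We do so only when it has reached the diffusive scale, in the spirit of \cite{DSW}, so that Donsker's theorem is enough. The last step rests on an exact form of the decomposition at the minimum used in \cite{DDG}.

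\subsection{Proof of the bounds \eqref{apriori}}

Let $k:=\max\{k_0,\lceil x^{2/3}+y^2\rceil\}$. The events $\{T>k\}$ and $\{A_k\ge k^{3/2},\,S_k\ge k^{1/2}\}$ are increasing in the steps. Under $\bP_0$, the second one has probability at least $c$ if $k_0$ is large, by the central limit theorem. Harris' inequality, the Markov property and monotonicity give
\[
\pi_n(0)\ge\pi_{n+k}(0)\ge c\,\pi_k(0)\,\pi_n(z).
\]
The first bound now follows from (F1). By Doob's inequality and Wald's identity,
\[
\bE_z[M_n^2]\le4\,\bE_z[T\wedge n]\le C\,\Psi(z)\,n^{3/4}.
\]

\subsection{Convergence to the meander}

Fix $z=(x,y)\in[0,\infty)^2$. By monotonicity, $\pi_n(z)$ is of order $n^{-1/4}$. Along with the convergence to $\sM$, we prove that
\begin{equation}\label{regvar}
\pi_{\lfloor tn\rfloor}(z)/\pi_n(z)\longrightarrow t^{-1/4}\qquad\text{for every }t\in(0,1].
\end{equation}
Let $s>0$ be small. Let $\eta\in(0,s]$ be chosen below, and set $\theta:=\min\{k:S_k>\eta\sqrt n\}$. In this subsection, $o(1)$ denotes a quantity which vanishes when first $n\to\infty$ and then $s\to0$.

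On $\{T\wedge\theta>sn\}$, the numbers $\eta\sqrt n-S_k$, $1\le k\le sn$, are nonnegative, and their sum is at most $\eta sn^{3/2}+x$. For large $n$, this implies
\[
\inf_{w\in\R}\sum_{sn/2<k\le sn}\big|S_k-S_{\lfloor sn/2\rfloor}-w\big|\le2\eta sn^{3/2}.
\]
This event is independent of $\{T>sn/2\}$. By Donsker's theorem, we can choose $\eta=\eta(s)$ so that its probability is at most $s$ for large $n$. With this choice, and by \eqref{apriori}, we have for large $n$
\begin{gather*}
n^{1/4}\,\bP_z[T\wedge\theta>sn]\le Cs^{3/4},\qquad
n^{1/4}\,\bP_z\big[M_{\lfloor sn\rfloor}>s^{1/4}\sqrt n\big]\le Cs^{1/4},\\
n^{1/4}\,\bP_z\Big[\max_{k\le T\wedge n}|X_k|>\eta\sqrt n\Big]\le n^{1/4}\,\bE_z[T\wedge n]\;\bP\big[|X_1|>\eta\sqrt n\big]=o(1).
\end{gather*}
Define
\[
E:=\big\{\theta\le sn,\ \theta<T,\ X_\theta\le\eta\sqrt n,\ M_\theta\le s^{1/4}\sqrt n\big\}.
\]
The three estimates show that $n^{1/4}\bP_z[T>tn,\,E^c]=o(1)$. For fixed $s$, the sequence $n^{1/4}\bP_z[E]$ is bounded, by \eqref{apriori}. On $E$, for large $n$, the rescaled state $\zeta:=W^{(n)}_{\theta/n}$ lies in the compact set $\mathcal K:=[0,2\eta s]\times[\eta,2\eta]$.

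When $K$ starts in $\mathcal K$, its initial velocity is positive. By (F3), it reaches the wall with nonzero velocity, and it does not do so at a prescribed time. Hence Donsker's theorem applies to the killed walk, along any convergent sequence of starting points in $\mathcal K$ and of time horizons. The convergence is thus uniform and the limit is continuous on $\mathcal K$. Since $\mathcal K$ shrinks to the origin, (F2) holds uniformly on $\mathcal K$ as $s\to0$.

Let $\Phi$ be bounded and Lipschitz, and let
\[
h_n:=n^{1/4}\,\bE_z\big[\sP_\zeta[T>1];\,E\big].
\]
On $E$, the rescaled path up to time $\theta/n$ has size $O(s^{1/4})$. The delay $\theta/n\le s$ is negligible, by the two convergences in (F2). The strong Markov property at $\theta$ therefore gives
\begin{align*}
n^{1/4}\pi_{\lfloor tn\rfloor}(z)&=h_n\big(t^{-1/4}+o(1)\big)+o(1),\\
n^{1/4}\,\bE_z\big[\Phi(W^{(n)});\,T>n\big]&=h_n\big(\sM(\Phi)+o(1)\big)+o(1).
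\end{align*}
The first relation with $t=1$ shows that $h_n$ stays between two positive constants. Taking ratios, we obtain \eqref{regvar} and the convergence to $\sM$.

\subsection{A ratio limit}

For $N\ge2n$, define
\[
g_{n,N}(x,y):=(N/n)^{1/4}\,\pi_{N-n}(n^{3/2}x,n^{1/2}y).
\]
These functions are nondecreasing in each coordinate, and they are bounded by $C\Psi$. By the Markov property,
\begin{equation}\label{markov}
(N/n)^{1/4}\,\frac{\pi_N(z)}{\pi_n(z)}=\bE_z\big[g_{n,N}(W^{(n)}_1)\,\big|\,T>n\big].
\end{equation}

Under the conditional law, $W^{(n)}_1$ has a bounded second moment, by \eqref{apriori}. It converges to an absolutely continuous law which does not depend on $z$. This convergence is uniform over monotone test functions bounded by $C\Psi$. Indeed, we may restrict to a large rectangle and divide it into $L^2$ equal cells. A bounded monotone function oscillates by more than $L^{-1/2}$ on at most $CL^{3/2}$ cells, and the union of these cells has small measure when $L$ is large.

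It follows that the values of \eqref{markov} at $z$ and at $0$ differ by a quantity which tends to zero as $n\to\infty$, uniformly in $N\ge2n$. Both values are bounded below. Hence $\pi_n(z)/\pi_n(0)$ is a Cauchy sequence. Its limit $v_0(z)$ satisfies $1\le v_0(z)\le C\Psi(z)$.

\subsection{Proof of \eqref{exact}}

It remains to show that $n^{1/4}\pi_n(0)$ converges. We work under $\bP_0$. For all but finitely many slopes $w$, the function $k\mapsto A_k-wk$ has a unique minimizer on $\{0,\dots,n\}$. The set of slopes for which this minimizer lies in $\{1,\dots,n-1\}$ has Lebesgue measure
\[
D_n:=\max_{0\le k<n}\frac{A_n-A_k}{n-k}-\min_{1\le k\le n}\frac{A_k}{k}.
\]
The variable $D_n/\sqrt n$ is bounded by $2\max_{k\le n}|S_k|/\sqrt n$, which is bounded in $L^2$. By Donsker's theorem, $\bE_0[D_n]/\sqrt n$ converges to a positive constant.

We now compute $\bE_0[D_n]$ in another way. For $1\le k\le n-1$, put $a:=S_{k+1}-w$ and $b:=w-S_k$, so that $a+b=X_{k+1}$. Seen from time $k$, the function $j\mapsto A_j-wj$ is an integrated random walk in each direction. Its state after one step is $(a,a)$ to the right and $(b,b)$ to the left. The further steps are $X_{k+2},\dots,X_n$ and $X_k,\dots,X_2$ respectively. The minimizer is $k$ exactly when both walks stay positive. Integrating over $w$, we get the identity
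\begin{equation}\label{identity}
\bE_0[D_n]=\sum_{k=1}^{n-1}\bE\int_0^{X_1^+}\pi_{n-k-1}(a,a)\,\pi_{k-1}(X_1-a,X_1-a)\,da .
\end{equation}

We divide \eqref{identity} by $n\,\pi_n(0)^2$. Since
\[
\bE\int_0^{X_1^+}\psi(a)\psi(X_1-a)\,da\le C\,\bE[1+X_1^2]<\infty ,
\]
the bound \eqref{apriori} justifies dominated convergence. By \eqref{regvar} and the ratio limit,
\[
\frac{\bE_0[D_n]}{n\,\pi_n(0)^2}\longrightarrow\int_0^1\frac{dt}{(t(1-t))^{1/4}}\;\bE\int_0^{X_1^+}v_0(a,a)\,v_0(X_1-a,X_1-a)\,da .
\]
The right hand side is positive and finite. Hence $\sqrt n\,\pi_n(0)^2$ has a positive limit, and the proof of Theorem \ref{persistence} is complete. \qed

\section{Local estimates for one excursion}\label{app:local}

We prove Proposition \ref{kernel} by cutting the excursion into three parts, as is done for lattice steps in \cite{DW}. The input is the local limit theorem of \cite[Section 2]{CD1}: under our assumptions on $p$, the density of $W^{(n)}_1$ under $\bP_0$ converges uniformly on $\R^2$ to the Gaussian density of $K_1$ under $\sP_0$.

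For $j\ge2$, let $d_j(w,w')$ be the density of $W_j$ at $w'$ under $\bP_w$, restricted to the event $\{A_1>0,\dots,A_{j-1}>0\}$. The local limit theorem and the boundedness of $p$ imply that $d_j\le Cj^{-2}$.

We read $k$ steps of the excursion forward from time $1$, and $l$ steps backward from time $n-1$, where $k+l\le n-3$. With the notation $(x,y)^*:=(x-y,-y)$, this gives
\begin{equation}\label{split}
G_n(a,b)=\bE_{(a,a)}\otimes\widetilde\bE_{(b,b)}\Big[d_{n-1-k-l}\big(W_k,\widetilde W_l^{\,*}\big);\ T>k,\ \widetilde T>l\Big],
\end{equation}
where the tilde refers to an independent copy of the chain. The same decomposition holds for the measure on paths.

\begin{proof}[Proof of \eqref{Gbound}]
Take $k=l=\lfloor(n-3)/3\rfloor$. Then
\[
G_n(a,b)\le Cn^{-2}\,\pi_k(a,a)\,\pi_k(b,b),
\]
and it suffices to use \eqref{apriori}.
\end{proof}

\begin{proof}[Proof of \eqref{Gheight}]
By time reversal, it is enough to bound the weight of the event $\max_{i\le n/2}\varphi_i>t$. Take $k=\lfloor n/2\rfloor-1$ and $l=\lfloor(n-3)/4\rfloor$. On $\{T>k\}$, this maximum is at most $n(a+M_k)$. The weight is therefore at most
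\[
Cn^{-2}\,\pi_l(b,b)\,\Big(\ind_{a>t/2n}+\bP_{(a,a)}[M_k>t/2n]\Big).
\]
We conclude with \eqref{apriori} and Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of \eqref{Glimit}]
Consider first the bridges of $W$, with no positivity constraint, whose rescaled endpoints converge. On the first two thirds of the time interval, the bridge has a density with respect to the free chain, and this density converges by the local limit theorem. The same is true on the last two thirds, read backward. By Donsker's theorem, the rescaled bridges converge weakly to the corresponding bridge of $K$.

Suppose that both limiting endpoints have a positive height. By (F3) and local absolute continuity, the bridge of $K$ almost surely does not touch the wall without crossing it. Staying positive is therefore a continuity event. It has positive probability, since the bridge is a Gaussian process whose support contains every smooth path with the prescribed boundary data. Thus $n^2$ times the measure on the middle part of the path converges weakly, whenever the rescaled endpoints converge. Its mass is uniformly bounded.

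We now take $k=l=\lfloor(n-3)/3\rfloor$ in \eqref{split}. By Theorem \ref{persistence},
\[
n^{1/2}\,\pi_k(a,a)\,\pi_k(b,b)\longrightarrow\sqrt3\,v(a)\,v(b),
\]
and the two outer parts converge to independent meanders of duration $1/3$. Hence the left hand side of \eqref{Glimit} converges to $\sqrt3\,v(a)v(b)\,\Gamma(\Phi)$, where $\Gamma$ is the following finite and nonzero measure on $C([0,1])$. One runs a meander of duration $1/3$ forward from time $0$, and an independent one backward from time $1$. One joins their endpoints by a bridge of $K$, weights the path by the transition density of $K$ between these endpoints, and keeps it only if the bridge stays positive.

The measure $\Gamma$ does not depend on $a$, $b$ or $p$. We define the law of $\exc$ to be $\Gamma/\Gamma(1)$, and we set $\gamma:=\sqrt3\,\Gamma(1)$.
\end{proof}

The same cutting applies to lattice steps, so $\exc$ is the first coordinate of the process called the positive Kolmogorov excursion in \cite{BDW}.

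\begin{thebibliography}{BDW23}

\bibitem[BDW23]{BDW}
M.~B\"ar, J.~Duraj, and V.~Wachtel.
Invariance principles for integrated random walks conditioned to stay positive.
\emph{Ann. Appl. Probab.}, 33:127--160, 2023. Numbering as in arXiv:2007.13211.

\bibitem[CD08]{CD1}
F.~Caravenna and J.-D. Deuschel.
Pinning and wetting transition for $(1+1)$-dimensional fields with Laplacian interaction.
\emph{Ann. Probab.}, 36:2388--2433, 2008.

\bibitem[CD09]{CD2}
F.~Caravenna and J.-D. Deuschel.
Scaling limits of $(1+1)$-dimensional pinning models with Laplacian interaction.
\emph{Ann. Probab.}, 37:903--945, 2009.

\bibitem[CGZ06]{CGZ}
F.~Caravenna, G.~Giacomin, and L.~Zambotti.
Sharp asymptotic behavior for wetting models in $(1+1)$-dimension.
\emph{Electron. J. Probab.}, 11:345--362, 2006.

\bibitem[DDG13]{DDG}
A.~Dembo, J.~Ding, and F.~Gao.
Persistence of iterated partial sums.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 49:873--884, 2013.

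\bibitem[DGZ05]{DGZ}
J.-D. Deuschel, G.~Giacomin, and L.~Zambotti.
Scaling limits of equilibrium wetting models in $(1+1)$-dimension.
\emph{Probab. Theory Related Fields}, 132:471--500, 2005.

\bibitem[DSW18]{DSW}
D.~Denisov, A.~Sakhanenko, and V.~Wachtel.
First-passage times for random walks with nonidentically distributed increments.
\emph{Ann. Probab.}, 46:3313--3350, 2018.

\bibitem[DW15]{DW}
D.~Denisov and V.~Wachtel.
Exit times for integrated random walks.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 51:167--193, 2015.

\bibitem[GJW99]{GJW}
P.~Groeneboom, G.~Jongbloed, and J.~A. Wellner.
Integrated Brownian motion, conditioned to be positive.
\emph{Ann. Probab.}, 27:1283--1303, 1999.

\bibitem[McK63]{McK}
H.~P. McKean.
A winding problem for a resonator driven by a white noise.
\emph{J. Math. Kyoto Univ.}, 2:227--235, 1963.

\bibitem[Sin92]{Sin}
Ya.~G. Sinai.
Distribution of some functionals of the integral of a random walk.
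\emph{Theoret. and Math. Phys.}, 90:219--241, 1992.

\bibitem[Vys14]{Vys}
V.~Vysotsky.
Positivity of integrated random walks.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 50:195--213, 2014.

\end{thebibliography}

\end{document}
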